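\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float,enumitem,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}

\title{On the Complexity of Multiple-Sequence $(\min,+)$ Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiple-Sequence $(\min,+)$ Convolution asks for the convolution of $k$ sequences of length at most $n$. Zhou (2026) computes all of its entries in randomized time $\Ot(kn^2\sqrt{\min(k,n)})$, and shows that a polynomial improvement over $kn^2$ requires a truly subquadratic algorithm for two sequences. We close this gap with a deterministic algorithm that runs in time
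$$\Ot(kn^2).$$
We also prove a converse to Zhou's reduction. If two sequences of polynomially bounded integers can be convolved in time $\Ot(n^\alpha)$, then $k$ of them can be convolved in randomized time $\Ot(kn^{1+\alpha/2})$. The recent subquadratic convolution algorithms make this $\Ot(kn^{1.981})$.

For one prescribed entry we give a randomized algorithm that runs in time
$$\Ot(N+n^2),$$
where $N$ counts the finite input entries. Hence Multiple-Choice Knapsack with $N$ items of weight at most $w_{\max}$ can be solved in time $\Ot(N+w_{\max}^2)$. The previous bounds were $\Ot(N+w_{\max}^{3.5})$ (Zhou 2026) and $\Ot(N+w_{\max}^{3})$ (Vaughn 2026). The proof combines the Kemperman--Scherk theorem with vector balancing.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $a^{(1)},\ldots,a^{(k)}$ be sequences over $\mathbb R\cup\{\infty\}$ with indices in $\{0,\ldots,n\}$. Their $(\min,+)$ convolution has the entries
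$$
\Bigl(\bigotimes_{i=1}^k a^{(i)}\Bigr)_t=\min_{x_1+\cdots+x_k=t}\ \sum_{i=1}^k a^{(i)}_{x_i},\qquad 0\le t\le kn.
$$
Following Zhou \cite{zho26a}, we call its computation \textit{Multiple-Sequence $(\min,+)$ Convolution}. The \textit{all-entry version} asks for every $t$, and the \textit{single-entry version} asks for one given $t$. We write $N$ for the number of finite input entries.

Three lines of work bear on this problem. The first concerns two sequences. The quadratic algorithm was conjectured to be essentially optimal \cite{kps17,cmww19} until Alman and Vassilevska Williams \cite{av26} refuted the conjecture. For polynomially bounded integers there is now a randomized algorithm with exponent below $1.9602$, which Zhou \cite{zho26b} derives from a 3SUM algorithm of Wang.

The second concerns sequences with two finite entries each, which model $0$-$1$ Knapsack. For this problem Bringmann \cite{bri24} and Jin \cite{jin24} obtained time $\Ot(N+w_{\max}^2)$, and Zhou \cite{zho26b} used fast convolution to reach $\Ot(N+w_{\max}^{1.961})$. In $0$-$1$ Knapsack, items of equal weight can be taken in order of profit. This fails for general sequences, because choosing one entry of a sequence excludes all the others.

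The third concerns the general case, which models Multiple-Choice Knapsack. For a single entry, Pawlewicz \cite{paw26} obtained time $\Ot(N+n^4)$, Zhou \cite{zho26a} obtained $\Ot(N+n^3\sqrt{\min(k,n)})$, and Vaughn \cite{vau26} obtained $\Ot(N+n^2\min(k,n))$. For all entries, Zhou gave a deterministic $\Ot(kn^3)$ algorithm and a randomized $\Ot(kn^2\sqrt{\min(k,n)})$ algorithm \cite[Theorems 4.9 and 1.5]{zho26a}. Reductions from two-sequence convolution account only for time $kn^2$ in the all-entry version \cite[Theorem 1.7]{zho26a} and $n^2$ in the single-entry version \cite{kps17,cmww19}. This leaves the following question.
\begin{center}
\textit{Does a convolution of many sequences cost more than these reductions suggest?}
\end{center}
We show that, up to logarithmic factors, it does not in either version.

\subsection{The All-Entry Version}
Our first algorithm also allows one further sequence of any length.
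\begin{theorem}\label{thm:all}
The all-entry version can be solved by a deterministic algorithm in time $\Ot(kn^2)$. More generally, for any sequence $b$, the convolution $a^{(1)}\otimes\cdots\otimes a^{(k)}\otimes b$ can be computed deterministically in time
$$\Ot\bigl(n(kn+|b|)\bigr).$$
\end{theorem}
In the terminology of \cite{zho26a}, the cost per output entry is nearly linear in the width of a given tropical decomposition of one operand. The bound in \cite[Theorem 1.4]{zho26a} is exponential in this width, although it does not need the decomposition as input.

The algorithm divides the sequences into two halves that overlap slightly. An optimal solution restricts to an optimal solution of each half, and the two restrictions agree on the overlap. For a suitable overlap, each solution of one half agrees with only $\Ot(n)$ solutions of the other. The same idea lets us use fast convolution.
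\begin{theorem}\label{thm:sub}
Let $1\le\alpha\le2$. Suppose that two sequences of length $n$, with integer entries of absolute value $n^{O(1)}$, can be convolved in randomized time $\Ot(n^\alpha)$. Then the all-entry version with finite entries of this kind can be solved with high probability in time
$$\Ot\bigl(kn^{1+\alpha/2}\bigr).$$
In particular, by \cite{zho26b}, it can be solved in time $\Ot(kn^{1.981})$.
\end{theorem}

\subsection{The Single-Entry Version}
\begin{theorem}\label{thm:single}
The single-entry version can be solved by a randomized algorithm with high probability in time
$$\Ot(N+n^2).$$
\end{theorem}
As in \cite{paw26,zho26a,vau26}, we start from a solution that differs from the optimum in at most $2n$ sequences. We then maintain a list of approximate solutions, and halve the distance to the optimum in each stage. Three ingredients keep the cost of a stage quadratic.
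\begin{enumerate}[label=(\arabic*)]
\item On a random $\eps$-fraction of the sequences, only $\Ot(\eps n)$ nearby weights can be reached more cheaply than the weight used by the optimum. We derive this from the Kemperman--Scherk theorem. It allows a dynamic program to keep only its cheapest states.
\item Partial solutions on different groups of sequences are combined when they agree on a common random sample. This follows the direct-product decoder of Impagliazzo, Jaiswal, Kabanets and Wigderson \cite{ijkw10}.
\item Uniformly random orders and partitions, as used in \cite{hx24,zho26a,vau26}, produce partial sums as large as $n^{1.5}$. We draw partitions by a variant of the self-balancing walk of Alweiss, Liu and Sawhney \cite{als21}. An approximate solution with many possible corrections then has proportionally small partial sums.
\end{enumerate}

\subsection{Knapsack-Type Problems}
In Multiple-Choice Knapsack, $N$ items with positive integer weights at most $w=w_{\max}$ are divided into $m$ groups. One item must be chosen from each group, and the total profit is to be maximized under a capacity constraint.
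\begin{corollary}\label{cor:knap}
Multiple-Choice Knapsack can be solved with high probability in time $\Ot(N+w^2)$. The optima for all capacities $0,\ldots,mw$ can be computed deterministically in time $\Ot(N+mw^2)$. For integer profits of absolute value $w^{O(1)}$, they can be computed with high probability in time $\Ot(N+mw^{1.981})$.
\end{corollary}
\begin{table}[H]
\centering\small
\caption{Bounds that are nearly linear in the number of items (logarithmic factors omitted). A star marks bounds for polynomially bounded integer profits.}
\begin{tabular}{|l|l|c|c|}
\hline
Problem & Version & Previous & This paper\\
\hline
$0$-$1$ Knapsack & single-entry & $N+w^2$ \cite{bri24,jin24},\ \ $N+w^{1.961}$ $^\ast$ \cite{zho26b} & ---\\
 & all-entry & $Nw^2$ \cite{at19} & $Nw^{1.981}$ $^\ast$\\
\hline
Multiple-Choice Knapsack & single-entry & $N+w^3$ \cite{vau26} & $N+w^2$\\
 & all-entry & $Nw^{2.5}$ \cite{zho26a} & $Nw^2$,\ \ $Nw^{1.981}$ $^\ast$\\
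\hline
\end{tabular}
\end{table}
We do not obtain a truly subquadratic bound for a single entry, and Theorem \ref{thm:sub} keeps only half of the saving $2-\alpha$. Our logarithmic factors are large and have not been optimized.

\section{Preliminaries}
\subsection*{Notations}
We write $[k]=\{1,\ldots,k\}$, and $|b|$ is the largest index of a sequence $b$. Logarithms have base $2$. The notation $\Ot$ hides factors polylogarithmic in the size parameters. We assume that $n\ge1$ and that every input sequence has a finite entry.

\subsection*{Definitions}
We call the indices $i$ of the input sequences \textit{coordinates}. An \textit{option} is a pair $(i,x)$ with $a^{(i)}_x\ne\infty$.
\begin{definition}[assignment]
An \textit{assignment} on a set $I$ of coordinates is a vector $X=(X_i)_{i\in I}$ such that every $(i,X_i)$ is an option. Its \textit{weight} and \textit{cost} on $A\subseteq I$ are
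$$\sigma_A(X)=\sum_{i\in A}X_i,\qquad c_A(X)=\sum_{i\in A}a^{(i)}_{X_i}.$$
We omit the subscript when $A=I$. The \textit{distance} $D(X,Y)$ is the number of coordinates in which $X$ and $Y$ differ. We call $X$ \textit{canonical} if it is lexicographically least among the cheapest assignments on $I$ of weight $\sigma(X)$.
\end{definition}
The next observation is standard. For sumsets it appears, for example, in \cite{gmr10}.
\begin{lemma}\label{lem:restr}
Every restriction of a canonical assignment is canonical. Consequently, two canonical assignments whose domains contain $A$ agree on $A$ if and only if they have the same weight on $A$.
\end{lemma}
\begin{proof}
If $X|_A$ is not canonical, replace it by the canonical assignment on $A$ of the same weight. This preserves the weight of $X$. It either lowers the cost, or preserves the cost and makes $X$ lexicographically smaller.
\end{proof}
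\begin{theorem}[Kemperman--Scherk \cite{sch55,kem56}]\label{thm:ks}
If $Y$ and $C$ are finite subsets of an abelian group with $Y\cap(-C)=\{0\}$, then $|Y+C|\ge|Y|+|C|-1$.
\end{theorem}
A \textit{$p$-sample} contains each coordinate independently with probability $p$. Suppose that a random set is revealed one coordinate at a time, and that each coordinate belongs to it with conditional probability at most $p$. Then the set can be coupled to lie inside a $p$-sample. If the conditional probabilities are at least $p$, it can be coupled to contain one. We apply Chernoff bounds through these couplings.

\subsection*{Computational Model}
We use the Real RAM of \cite{zho26a}. Apart from the convex hull computation and the change of slope in Lemma \ref{lem:norm}, real costs are only added, subtracted and compared. In the single-entry version, the input is the list of the $N$ finite entries.

\section{Algorithms for the All-Entry Version}\label{sec:all}
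If the sequence $b$ is present, we treat it as the last coordinate; otherwise we set $|b|=0$. For a set $I$ of coordinates, let $\|I\|=|I|n$, increased by $|b|$ if $I$ contains $b$. Put
$$\lambda=\lceil\log(kn+|b|+256)\rceil,\qquad L=18\lambda^2.$$
By Chebyshev's estimates, we can fix an integer $Q=\lambda^{O(1)}$ such that $(Q,2Q]$ contains at least $L\lambda$ primes. Note that $Q\ge L\lambda$.

\subsection{Joining Overlapping Tables}
The \textit{table} $\cT(I)$ is the set of canonical assignments on $I$. It has at most $\|I\|+1$ entries, and their costs form the convolution of the sequences in $I$.

Split $I$ into an initial segment $I_1$ and the remainder $I_2$. Let $B\subseteq I$ be the \textit{overlap}, and put $J_1=I_1\cup B$ and $J_2=I_2\cup B$. For an integer $s$, define the \textit{fibers}
$$\cX_s=\{X\in\cT(J_1)\mid\sigma_B(X)=s\},\qquad \cY_s=\{Y\in\cT(J_2)\mid\sigma_B(Y)=s\}.$$
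Each pair $(X,Y)\in\cX_s\times\cY_s$ gives a \textit{candidate} on $I$, which equals $X$ on $I_1$ and $Y$ on $I_2$.
\begin{lemma}\label{lem:join}
For every attainable weight $t$, the canonical assignment on $I$ of weight $t$ is the candidate of weight $t$ that has the least cost and, subject to this, the lexicographically least restriction to $I_1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:restr}, the canonical assignment restricts to entries of $\cT(J_1)$ and $\cT(J_2)$. These have the same weight on $B$, so it is a candidate, and it is clearly least in the stated order. Two candidates of weight $t$ that agree on $I_1$ have the same weight on $I_2$, so they coincide by Lemma \ref{lem:restr}.
\end{proof}
Both algorithms compute $\cT(I)$ by the following recursion.
\begin{itemize}
\item If $|I|=1$, the table is read from the input.
\item If $2\le|I|\le Q$, then $I_1$ is the first coordinate and $B=\varnothing$.
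\item If $|I|>Q$, then $I_1$ consists of the first $\lfloor|I|/2\rfloor$ coordinates. The overlap satisfies $|B|\le|I|/\lambda$ and does not contain $b$.
\end{itemize}
An entry is stored as a pair of pointers into $\cT(J_1)$ and $\cT(J_2)$.
\begin{lemma}\label{lem:proj}
The sum of $\|J\|$ over all calls $J$ in the recursion tree rooted at $I$ is $\Ot(\|I\|)$. Given this tree and a set $A\subseteq I$, the weights, costs and lexicographic ranks of the restrictions to $A$ of all entries of $\cT(I)$ can be computed in time $\Ot(\|I\|)$.
\end{lemma}
\begin{proof}
When $|I|>Q$, we have $|J_1|,|J_2|\le3|I|/4$ and $|J_1|+|J_2|\le(1+1/\lambda)|I|$. Such calls occur on only $O(\lambda)$ levels. Smaller calls add at most $Q$ levels and duplicate no coordinate. Thus every level contains $O(|I|)$ coordinates, counted with multiplicity, and contains $b$ at most once. This proves the first statement.

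For the second, process $A\cap I_1$ in $\cT(J_1)$ and $A\cap I_2$ in $\cT(J_2)$ recursively. For each entry of $\cT(I)$, add the two weights and the two costs. Then sort the pairs of ranks, giving equal pairs the same rank.
\end{proof}
In particular, after $\Ot(\|I\|)$ time we know the fibers and can evaluate and compare candidates in constant time.

\subsection{The Deterministic Algorithm}
We choose $B$ inside $I_1$. Then $J_1=I_1$, so $\cT(J_1)$ can be computed before $B$ is chosen.
\begin{lemma}\label{lem:sep}
Let $|I|>Q$. Given $\cT(I_1)$ and its recursion tree, we can find deterministically in time $\Ot(\|I\|)$ a set $B\subseteq I_1$ such that $|B|\le|I|/\lambda$ and $|\cX_s|\le Ln+1$ for all $s$.
\end{lemma}
\begin{proof}
Start with $B=\varnothing$. Call a pair of entries of $\cT(I_1)$ \textit{bad} if they agree on $B$ and their weights differ by more than $Ln$. There are at most $4^\lambda$ bad pairs. By Lemmas \ref{lem:restr} and \ref{lem:proj}, we can count them in time $\Ot(\|I\|)$ by sorting the entries by $(\sigma_B,\sigma)$.

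Number the coordinates of $I_1$ consecutively. A \textit{test set} is a residue class of these numbers modulo a prime in $(Q,2Q]$. There are $O(Q^2)$ test sets, each of size at most $2|I|/Q$.

The entries of a bad pair differ in at least $L$ coordinates. Fix $L$ of them, and choose a prime in $(Q,2Q]$ uniformly. Two coordinates are congruent modulo at most $\lambda$ primes, so the expected number of congruent pairs is at most $\binom L2/L\le L/2$. Hence the $L$ coordinates occupy at least $L/2$ residues in expectation. A uniformly random residue class therefore contains one of them with probability at least $L/(4Q)$.

It follows that adding some test set to $B$ removes at least an $L/(4Q)$ fraction of the bad pairs. We find it by trying all test sets. After $\lceil8Q\lambda/L\rceil\le9Q\lambda/L$ rounds no bad pair remains, and $|B|\le18|I|\lambda/L=|I|/\lambda$. The entries of a fiber now have distinct weights that differ by at most $Ln$.
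\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:all}]
In each call we compute $\cT(I_1)$, choose $B$ by Lemma \ref{lem:sep} if $|I|>Q$, and compute $\cT(J_2)$. We then enumerate all candidates and apply Lemma \ref{lem:join}. Every $\cX_s$ has at most $Ln+1$ entries, also when $|I|\le Q$. So there are at most $(Ln+1)|\cT(J_2)|=\Ot(n\|I\|)$ candidates. By Lemma \ref{lem:proj}, the total time is $\Ot(n(kn+|b|))$.
\end{proof}

\subsection{The Subquadratic Algorithm}
\begin{proof}[Proof of Theorem \ref{thm:sub}]
Here $b$ is absent. If $\lambda>n$, then Theorem \ref{thm:all} already gives time $\Ot(k)$. We may therefore assume that $Q=n^{O(1)}$.

In a call with $|I|>Q$, let $B$ be a $1/(2\lambda)$-sample of $I$. Since $Q\ge18\lambda^3$, we have $|B|\le|I|/\lambda$ except with probability $e^{-3\lambda^2}$. The tables $\cT(I_1)$ and $\cT(I_2)$ do not depend on $B$. Two entries of one of them at distance more than $Q$ agree on $B$ with probability at most $e^{-9\lambda^2}$. By a union bound and Lemma \ref{lem:restr}, the following holds in all calls with high probability: any two entries of a fiber have distance at most $Q$. This is trivial when $|I|\le Q$.

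Put $g=n^{\alpha/2}$. We treat each value of $s$ in one of two ways.

\textbf{Case 1.} If $\min(|\cX_s|,|\cY_s|)\le g$, we enumerate its candidates. Over all such $s$, their number is at most $g(|\cT(J_1)|+|\cT(J_2)|)=O(g\|I\|)$.

\textbf{Case 2.} There are $O(\|I\|/g)$ other values of $s$. For each of them, the weights $\sigma_{I_1}(X)$ with $X\in\cX_s$ are distinct and differ by at most $Qn$, and the costs $c_{I_1}(X)$ differ by $n^{O(1)}$. The same holds for $\cY_s$ on $I_2$. Translate weights and costs so that their minima in each fiber are zero.

Let $K=|\cX_s|\le Qn+1$, and let $r(X)\in\{0,\ldots,K-1\}$ be the lexicographic rank of $X|_{I_1}$ within the fiber. Form one sequence with the value $Kc_{I_1}(X)+r(X)$ at index $\sigma_{I_1}(X)$, and another with the value $Kc_{I_2}(Y)$ at index $\sigma_{I_2}(Y)$. Fill the unused indices with a sufficiently large integer of size $n^{O(1)}$. For each weight, the convolution of these sequences shows whether $\cX_s\times\cY_s$ gives a candidate. If it does, the value modulo $K$ identifies the best one. This takes time $\Ot(n^\alpha)$, including $O(\lambda)$ repetitions to reduce the error probability.

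We select the best candidate of each weight as in Lemma \ref{lem:join}. The call takes time $\Ot(\|I\|(g+n^\alpha/g))=\Ot(\|I\|n^{\alpha/2})$, and Lemma \ref{lem:proj} completes the proof.
\end{proof}

\section{Structural Lemmas for the Single-Entry Version}
\subsection{Normalized Instances}
The following reduction collects steps from \cite{paw26,zho26a}. From now on, options may have negative indices, and costs are pairs that are added componentwise and compared lexicographically.
\begin{lemma}\label{lem:norm}
In time $\Ot(N)$, the single-entry version reduces to an instance with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every coordinate has an option of index $0$ and cost zero. Its other options have positive cost, and all its indices lie in an interval of length $n$.
\item The target satisfies $0\le t\le n$. There are at most $4n^2$ coordinates and at most $4n^2$ options of nonzero index.
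\item If the original instance is feasible, then with probability at least $0.9$ the new instance has a unique cheapest assignment $S$ of weight $t$. It has at most $2n$ nonzero entries and gives an optimum of the original instance.
\end{enumerate}
Every assignment of weight $t$ in the new instance gives a feasible solution of the original one.
\end{lemma}
\begin{proof}
If $t$ is not between the least and the greatest attainable weight, the answer is $\infty$. Otherwise, start from the assignment of least weight. Traverse the edges of the lower convex hulls of all sequences in order of slope, and stop before the weight would exceed $t$. This gives an assignment $G$ and a slope $\theta$ such that $0\le t-\sigma(G)\le n$ and each $G_i$ minimizes $a^{(i)}_x-\theta x$. Replace $a^{(i)}_x$ by $a^{(i)}_{G_i+x}-a^{(i)}_{G_i}-\theta x\ge0$, and replace $t$ by $t-\sigma(G)$.

Give each option of nonzero index a secondary cost, chosen independently and uniformly from $[10N]$. By the isolation lemma \cite{mvv87}, every nonempty family of sets of options has a unique member of least secondary cost with probability at least $0.9$. In that case the optimum $S$ is unique.

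No nonempty set of nonzero entries of $S$ has sum zero, since resetting it would lower the cost. A multiset of integers in $[-n,n]$ with this property and with sum in $[-n,n]$ has at most $2n$ elements \cite[Lemma 4.1]{zho26a}.

For each $x\ne0$, keep only the $2n$ cheapest options of index $x$. If $S$ used a discarded option, then a kept option of the same index would lie in a coordinate where $S$ is zero. Exchanging the two would give another optimum. Finally, delete the coordinates in which only the index $0$ remains.
\end{proof}
We assume the event in (iii) from now on. For every set $A$, the restriction $S|_A$ is then the unique cheapest assignment on $A$ of its weight. Let $\mu$ be the least power of two that is at least $\max(n,\|S\|_1)$.

\subsection{Counting Cheaper Partial Assignments}
\begin{definition}
For a set $A$ of coordinates and an integer $1\le u\le n$, let $\Delta_u(A)$ be the set of nonzero integers $\delta\in[-u,u]$ for which some assignment on $A$ has weight $\sigma_A(S)+\delta$ and cost at most $c_A(S)$.
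\end{definition}
The set $\Delta_u(A)$ can only grow with $A$, because an assignment can be extended by $S$.
\begin{lemma}\label{lem:rank}
For every partition $A_1,\ldots,A_q$ of the coordinates, with empty parts allowed,
$$\sum_{j=1}^q|\Delta_u(A_j)|=O\left(n+\frac{qun}{\mu}\right).$$
Consequently, a $(1/q)$-sample $A$ satisfies $\mathbb E|\Delta_u(A)|=O(n/q+un/\mu)$.
\end{lemma}
\begin{proof}
The second statement follows by applying the first to a uniformly random partition. If $\mu\le100n$, the trivial bound $2qu$ proves the first. So let $\mu>100n$. Then $\|S\|_1>\mu/2$. Since $|\sigma(S)|\le n$, the positive entries of $S$ sum to at least $\mu/5$, and the negative entries sum to at most $-\mu/5$. By symmetry it suffices to count positive $\delta$. Let $B_j$ consist of $0$ and the positive elements of $\Delta_u(A_j)$. The \textit{mass} of a part is the sum of the positive entries of $S$ in it.

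We claim that if the parts outside a set $F\subseteq[q]$ have total mass at least $\mu/15$, then
$$\sum_{j\in F}(|B_j|-1)=O(n+qun/\mu).$$
The claim implies the lemma. If one part has mass at least $\mu/15$, apply the claim to all other parts, and use $|B_j|-1\le n$ for this one. Otherwise, divide the parts greedily into two families of mass at least $\mu/15$ each, and apply the claim to both.

To prove the claim, greedily collect the positive entries of $S$ in the parts outside $F$ into disjoint sets whose sums $z_1\le\cdots\le z_r$ lie in $(n,2n]$. We obtain $r\ge(\mu/15-n)/(2n)\ge\mu/(40n)$ sets. Resetting the $h$-th set to zero lowers the weight by $z_h$ and strictly lowers the cost.

Divide $F$ into at most $1+2qu/n$ bundles of at most $\lfloor n/u\rfloor$ indices. The sumset $C$ of the sets $B_j$ in a bundle contains $0$ and lies in $[0,n]$. It satisfies $|C|-1\ge\sum(|B_j|-1)$, where the sum is over the bundle. Take any $r'\le r$ bundles, with sumsets $C_1,\ldots,C_{r'}$, and define
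$$Y_0=\{0\},\qquad Y_h=(Y_{h-1}+C_h)\bmod z_h\subseteq[0,z_h).$$
Both $Y_{h-1}$ and $C_h$ lie in $[0,z_h)$, so the reduction subtracts $z_h$ at most once. By induction, every element of $Y_h$ is the weight change of a modification of $S$ that does not increase the cost and touches only the first $h$ bundles and the first $h$ reset sets.

Suppose that $y+x=z_h$ for some $y\in Y_{h-1}$ and $x\in C_h$. Applying the two modifications and resetting the $h$-th set gives an assignment of weight $t$ that is cheaper than $S$. This is impossible, so $Y_{h-1}\cap(-C_h)=\{0\}$ in $\mathbb Z/z_h\mathbb Z$. Theorem \ref{thm:ks} gives $|Y_h|\ge|Y_{h-1}|+|C_h|-1$, and therefore $\sum_{h\le r'}(|C_h|-1)<2n$. Taking the bundles $r$ at a time, we get
$$\sum_{j\in F}(|B_j|-1)\le2n\left\lceil\frac{1+2qu/n}{r}\right\rceil=O\left(n+\frac{qun}{\mu}\right).$$
\end{proof}

\subsection{Balanced Random Partitions}
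The next lemma and its proof adapt the self-balancing walk of \cite{als21} to many parts. We include the proof because we also need property (a).
\begin{lemma}\label{lem:walk}
Let $V$ be a $d\times m$ matrix with $z$ nonzero entries whose columns $v_1,\ldots,v_m$ have Euclidean norm at most $1$. Let $M,\ell\ge2$. In expected time $O((d+1)M+m+z)$, we can assign $1,\ldots,m$ in turn to $M$ labeled parts so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Given all earlier choices, each part receives the next index with probability between $1/(2M)$ and $2/M$.
\item Let $x\in\mathbb R^m$ be fixed in advance, and suppose that $x$ is a row of $V$ or that $\|x\|_2\le1$. With probability at least $1-2(m+1)Me^{-\ell/72}$, every part $A$ satisfies
$$\Bigl|\sum_{i\in A}x_i-\frac1M\sum_{i=1}^mx_i\Bigr|\le\ell.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For a part $A$, let $w_i^A=\sum_{j\le i,\,j\in A}v_j-\frac1M\sum_{j\le i}v_j$. In step $i$, let $\beta_A$ be $\langle w^A_{i-1},v_i\rangle/\ell$, truncated to $[-1/3,1/3]$. We choose $A$ with probability proportional to $1-\beta_A$. This gives (a). To make the choice, we propose a uniformly random part and accept it with probability $(1-\beta_A)/2\ge1/3$. If the two sums in $w^A_i$ are stored separately, a proposal or an update touches only the nonzero entries of $v_i$. This gives the running time.

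For the analysis, append the $i$-th unit vector of $\mathbb R^m$ to $v_i$. This does not change the process, and now $\|v_i\|^2\le2$. Fix a part $A$ and write $w_i=w_i^A$. Let $\mathcal G_i$ be the event that no truncation occurs, for any part, in steps $1,\ldots,i$. It is determined before the choice in step $i$. We show by induction that
$$\mathbb E\bigl[\mathbf 1_{\mathcal G_i}\,e^{\langle w_i,\theta\rangle}\bigr]\le e^{2\ell\|\theta\|^2}\qquad\text{whenever }\|\theta\|\le1/2.$$
The vectors $w^A_{i-1}$ sum to zero over all parts. So on $\mathcal G_i$, the indicator $\chi$ of $i\in A$ has conditional mean $p=(1-\langle w_{i-1},v_i\rangle/\ell)/M\le2/M$. Put $\xi=\langle v_i,\theta\rangle$ and $\theta'=\theta-\xi v_i/(\ell M)$. Then $|\xi|\le1$ and
$$\langle w_i,\theta\rangle=\langle w_{i-1},\theta'\rangle+(\chi-p)\xi,\qquad \|\theta'\|^2\le\|\theta\|^2-\frac{\xi^2}{\ell M}.$$
The conditional expectation of $e^{(\chi-p)\xi}$ is at most $e^{p\xi^2}\le e^{2\xi^2/M}$. The induction hypothesis for $\theta'$ now completes the step.

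For $\|y\|\le1$, Markov's inequality with $\theta=\pm y/12$ gives
$$\Pr\bigl[\mathcal G_i\text{ and }|\langle w_i,y\rangle|>\ell/3\bigr]\le2e^{-\ell/72}.$$
Taking $y$ to be the original column $v_{i+1}$, padded with zeros, bounds the probability that $A$ causes the first truncation in step $i+1$. Hence $\mathcal G_m$ fails with probability at most $2mMe^{-\ell/72}$. Finally, the quantity in (b) is $|\langle w_m,y\rangle|$, where $y$ is a unit coordinate vector or $y=(0,x)$.
\end{proof}

\section{Algorithm for the Single-Entry Version}
We work with a normalized instance and assume for now that $\mu$ is known. Let $\ell$ be the least power of two above $C_0\log n$, for a large constant $C_0$. By increasing $n$, we may assume that $n$ is a power of four and that $\ell^{100}\le n$. A probability is \textit{negligible} if it is at most $n^{O(1)}e^{-\Omega(\ell)}$, with constants independent of $C_0$.

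\subsection{Stages and Invariants}
The algorithm has one stage for each radius $\rho=2n,n,n/2,\ldots,\ell^4$. Its parameters are
$$M=\rho\ell^5,\qquad \eps=\frac{\ell^8}{M}=\frac{\ell^3}{\rho},\qquad \kappa=\ell^4\eps n,\qquad \Lambda=\ell^{30}.$$
Note that $\kappa M=\Ot(n)$.

A stage receives a set $P$ of coordinates, an ordered list of \textit{centers}, and a sublist $\cR$ of \textit{representatives}. A center is an assignment $H$ on all coordinates, together with a set $E(H)$ of options $(i,x)$ with $x\ne H_i$. These are the changes that we still consider for $H$. The \textit{load} of $H$ is
$$\gamma(H)=\max\left(\frac{|E(H)|}{\rho n},\frac1{\sqrt n}\right).$$
For the analysis, call a center \textit{near} if $D(H,S)\le2M$. Let $\gamma^*$ be the largest load of a near center, and put $W=\Lambda n/\gamma^*$. We maintain four invariants.
\begin{enumerate}[label=(I\arabic*)]
\item Some center agrees with $S$ on $P$, and every such center satisfies $D(H,S)\le\rho$.
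\item If $H$ is near, then $E(H)$ contains $(i,S_i)$ whenever $S_i\ne H_i$.
\item All loads are at most $16\ell^6$, and $\sum_{H\in\cR}\gamma(H)^2\le\Lambda\ell^8$. Every center of load above $1/\sqrt n$ is within distance $16M\ell$ of a representative of at least the same load.
\item $|\sigma_P(S)|\le W/2$.
\end{enumerate}
In the first stage, $P=\varnothing$ and the only center is the zero assignment. It has all options of nonzero index and is a representative. The invariants hold by Lemma \ref{lem:norm}.

We follow the execution only until an invariant first fails. Thus each failure probability below bounds the event that the invariants have held so far and the stated conclusion fails. The earliest center that agrees with $S$ on $P$ is denoted by $H^*$. Note that $W\ge\ell^{24}n/16$ by (I3).

Let $V$ have one row for each $H\in\cR$, with entries $\gamma(H)H_i/(\ell^{19}n)$. By (I3), its columns have norm at most $1$. For $M'\in\{M,4M\}$, apply Lemma \ref{lem:walk} with $M'$ parts separately to $P$ and to its complement, and unite the parts with equal labels. We call the result a \textit{balanced partition}, and we call its parts \textit{atoms}.
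\begin{lemma}\label{lem:window}
Let $G$ be $P$ or its complement. Except with negligible probability, every atom $A$ of a balanced partition satisfies
$$\left|\sigma_{A\cap G}(S)-\frac{\sigma_G(S)}{M'}\right|\le\frac{2\ell^{20}n}{\gamma^*}=\frac{2W}{\ell^{10}}.$$
\end{lemma}
\begin{proof}
If $\gamma^*=1/\sqrt n$, then $\|S\|_2\le n\sqrt{2n}\le2n/\gamma^*$. Apply Lemma \ref{lem:walk}(b) to $\gamma^*S/(2n)$.

Otherwise, (I3) gives a representative $H$ with $\gamma(H)\ge\gamma^*$ and $D(H,S)\le18M\ell$. By Lemma \ref{lem:walk}(b), the deviation for $H$ is at most $\ell^{20}n/\gamma^*$. By Lemma \ref{lem:walk}(a) and a Chernoff bound, every atom contains $O(\ell)$ nonzero entries of $S-H$. Hence the deviation for $S-H$ is $O(\ell n)=O(\ell^7n/\gamma^*)$.
\end{proof}
We assume this conclusion for every partition drawn below.

\subsection{A Pruned Dynamic Program}
Each stage begins by drawing a balanced partition into $M$ atoms. Let $U$ be a set of at most $\ell^9$ atoms; we also write $U$ for their union. The procedure $\textsc{Search}(U)$ processes these atoms in the order of their labels. As in color-coding \cite{bri17}, it makes at most one change in each atom.

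A \textit{state} consists of a center $H$ and a list of changes. It represents the resulting assignment on the union of $P$ and the processed atoms, and has the weight and cost of that assignment. Initially there is one state for each center, with no changes.

To process an atom $A$, we extend every state by the values of its center $H$ on $A\setminus P$. If $E(H)$ has at most $\ell^{10}|E(H)|/M$ options in $A$, we also form every extension that applies exactly one option of $E(H)$ in $A\setminus P$. At the start, and after each atom, we prune the states as follows.
\begin{enumerate}[label=(P\arabic*)]
\item Discard a state if the absolute value of its weight exceeds $\min(\Lambda n/\gamma(H),\ \ell^2\eps\mu)$.
\item For each weight, keep one cheapest state, preferring the earliest center.
\item For each integer $j$, keep the $\kappa$ cheapest states with weight in $[jn,(j+1)n)$.
\end{enumerate}
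Remaining ties are broken deterministically. The procedure outputs the final states.
\begin{lemma}\label{lem:load}
After each pruning, the sum of $\gamma(H)$ over all states is $\Ot(\kappa)$. Each atom produces $\Ot(\kappa n)$ extensions.
\end{lemma}
\begin{proof}
A state whose weight has absolute value at least $jn$, where $j\ge1$, has load at most $\Lambda/j$. In particular, $j\le\Lambda\sqrt n$. By (P3) and (I3), the total load is $O(\kappa\ell^6+\kappa\Lambda\log n)$. A state has at most $1+\ell^5\gamma(H)n=\Ot(\gamma(H)n)$ extensions.
\end{proof}
Put $u=\min(n,2\ell^2\eps\mu)$. We call $U$ \textit{good} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item In each atom of $U$, the assignments $H^*$ and $S$ differ in at most one coordinate.
\item Each atom of $U$ contains at most $\ell^{10}|E(H^*)|/M$ options of $E(H^*)$.
\item $\sum_{i\in P\cup U}|S_i|\le\ell^2\eps\mu$.
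\item $|\Delta_u(P\cup U)|<\kappa$.
\end{enumerate}
\begin{lemma}\label{lem:search}
If $U$ is good, then $\textsc{Search}(U)$ outputs a state with center $H^*$ that represents $S|_{P\cup U}$.
\end{lemma}
\begin{proof}
Let $Z_j$ be the union of $P$ and the first $j$ atoms. We show by induction that the state with center $H^*$ representing $S|_{Z_j}$ is generated and survives. It is generated for $j=0$ by (I1), and for $j>0$ by (G1), (G2) and (I2).

Since $j\le\min(M,\ell^9)$, Lemma \ref{lem:window} gives
$$|\sigma_{Z_j}(S)|\le\left|\sigma_P(S)+\frac jM\bigl(t-\sigma_P(S)\bigr)\right|+\frac{2W}{\ell}\le\frac W2+n+\frac{2W}{\ell}\le W\le\frac{\Lambda n}{\gamma(H^*)}.$$
Together with (G3), this shows that the state passes (P1).

It passes (P2) because $S|_{Z_j}$ is the unique cheapest assignment of its weight, and every other state that represents it has a center that agrees with $S$ on $P$.

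Finally, consider the other states in its interval that are no more expensive. Their weights are distinct and lie within $u$ of $\sigma_{Z_j}(S)$. So there are at most $|\Delta_u(Z_j)|<\kappa$ of them, and the state passes (P3).
\end{proof}

\subsection{Halving the Radius}
Suppose that $\rho>\ell^4$. Permute the atom labels uniformly at random, independently of the partition. Cut the permuted list into groups $R,J_1,\ldots,J_q$ of $\ell^8$ atoms each, so that $q=\rho/\ell^3-1$. Run $\textsc{Search}(R\cup J_j)$ for every $j$, still using the original order of the labels.

The \textit{key} of an output state consists of its center and its changes in $R$. A key is \textit{admissible} if it has at most $4\ell^3$ changes and occurs in all but at most $q/256$ of the $q$ outputs.

For each admissible key, with center $H$, we create a \textit{child} $H'$ of $H$. Starting from $H$, we apply the changes of the key. Then, for each $j$ such that the key occurs in the $j$-th output, we pick one state with this key and apply its changes in $J_j$. Thus $D(H,H')\le M$. The children will be the centers of the next stage, and $R$ will be its set $P$.

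Every admissible key occurs in at least half of the outputs. By Lemma \ref{lem:load},
\begin{equation}\label{eq:children}
\sum_{\text{children }H'}\gamma(\text{parent of }H')=\Ot(\kappa).
\end{equation}
In particular, there are $\Ot(\kappa\sqrt n)$ children, so union bounds over centers cost only a factor $n^{O(1)}$.
\begin{lemma}\label{lem:halve}
Except with probability $O(\ell^{-2})$, invariant (I1) holds in the next stage.
\end{lemma}
\begin{proof}
\textbf{Part 1.} We first show that each $U=R\cup J_j$ fails to be good with probability $O(\ell^{-2})$.

By Lemma \ref{lem:walk}(a), condition (G1) fails with probability at most $\binom\rho2\cdot2\ell^8(2/M)^2\le4\ell^{-2}$. At most $M/\ell^{10}$ atoms exceed the bound in (G2), and $U$ is a uniformly random set of $2\ell^8$ atoms. So (G2) fails with probability at most $2\ell^{-2}$.

For (G3) and (G4) we also use the randomness of $P$, and we do not condition on the invariants. A set that is never drawn is regarded as empty. In each stage, reveal the permutation before the partition. Given everything before the current stage, $U$ is dominated by a $4\eps$-sample. Likewise, given everything before the previous stage, $P$ is dominated by an $\eps$-sample. Hence $P\cup U$ is dominated by an $8\eps$-sample. Since $1/(8\eps)$ is an integer, Lemma \ref{lem:rank} applies, and
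$$\mathbb E\sum_{i\in P\cup U}|S_i|\le8\eps\mu,\qquad \mathbb E|\Delta_u(P\cup U)|=O\left(\eps n+\frac{un}{\mu}\right)=O(\ell^2\eps n).$$
By Markov's inequality, (G3) and (G4) each fail with probability $O(\ell^{-2})$.

\textbf{Part 2.} We show that some child agrees with $S$ on $R$. By Part 1 and Markov's inequality, more than $q/256$ of the sets $R\cup J_j$ fail to be good with probability only $O(\ell^{-2})$. The number of differences between $H^*$ and $S$ in $R$ is dominated by a binomial variable of mean $2\eps\rho=2\ell^3$. It is therefore at most $4\ell^3$, except with negligible probability. By Lemma \ref{lem:search}, the key formed by $H^*$ and these changes is then admissible.

\textbf{Part 3.} We show that every child that agrees with $S$ on $R$ is within distance $\rho/2$ of $S$. The following statements hold except with negligible probability.
\begin{enumerate}[label=(\roman*)]
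\item Every center with $D(H,S)>16\rho$ differs from $S$ in more than $4\ell^3$ coordinates of $R$.
\item Every center with $D(H,S)\le16\rho$ differs from $S$ in at most $64\ell^3$ coordinates of each group, and in fewer than $\ell$ coordinates of each atom.
\item Every output state of $\textsc{Search}(R\cup J_j)$ that agrees with $S$ on $R$ differs from $S$ in at most $\ell$ atoms of $J_j$.
\end{enumerate}
The first two are Chernoff bounds. The mean in (i) is at least $8\ell^3$, and the means in (ii) are at most $32\ell^3$ and $32\ell^{-5}$. For (iii), condition on the partition and on the set $U$ of atoms in $R\cup J_j$. This determines the output, while $R$ is still a uniformly random half of $U$. This half avoids $\ell$ given atoms with probability at most $2^{-\ell}$, and we take a union bound over the output states.

Now let a child $H'$ agree with $S$ on $R$. Its key has at most $4\ell^3$ changes, so by (i) its parent satisfies $D(H,S)\le16\rho$. If the key occurs in the $j$-th output, then by (iii) and (ii), $H'$ differs from $S$ in at most $\ell$ atoms of $J_j$, and in at most $\ell$ coordinates of each. On each of the other groups, $H'$ equals $H$. Therefore
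$$D(H',S)\le q\ell^2+\frac q{256}\cdot64\ell^3\le\frac\rho\ell+\frac\rho4\le\frac\rho2.$$
\end{proof}

\subsection{Filtering the Options}
It remains to choose the option sets and the representatives of the next stage. For a child $H'$ of $H$, start from $E(H)$, add the options $(i,H_i)$ with $H'_i\ne H_i$, and remove the options that $H'$ uses. Call the result $E^+(H')$. Since $M\le\rho\sqrt n$,
\begin{equation}\label{eq:inherit}
|E^+(H')|\le|E(H)|+M\le2\gamma(H)\rho n.
\end{equation}

Draw $\ell$ new, independent balanced partitions into $4M$ atoms. For each partition, each child $H'$ and each $(i,x)\in E^+(H')$, we form a \textit{trial}. It is the restriction of $H'$ to the atom containing $i$, with the $i$-th entry changed to $x$. We discard the trial if the absolute value of its weight exceeds $\Lambda n/\gamma(H)$, where $H$ is the parent of $H'$.

The \textit{slot} of a remaining trial consists of its partition, its atom and its weight. In each slot we choose one cheapest trial. All trials in the slot that equal it as assignments \textit{win} the slot. The set $E(H')$ consists of the options of $E^+(H')$ that have a winning trial.

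Let $\gamma'$ denote the load in the next stage. We scan the children with $\gamma'>1/\sqrt n$ in order of nonincreasing load. A child becomes a representative if it wins no slot that an earlier representative has won.
\begin{lemma}\label{lem:filter}
Except with negligible probability, invariants (I2) and (I3) hold in the next stage. If (I1) holds there, then so does (I4).
\end{lemma}
\begin{proof}
We use two facts about a child $H'$ of $H$. First, \eqref{eq:inherit} gives $\gamma'(H')\le4\gamma(H)$. Second, if $H'$ is near in the next stage, then $D(H',S)\le M$, and so $H$ is near in the current stage.

\textbf{Part 1.} We prove (I2). Let $H'$ be near, and let $S_i\ne H'_i$. By (I2) for $H$, we have $(i,S_i)\in E^+(H')$. In each partition, another difference between $H'$ and $S$ falls in the atom of $i$ with probability at most $M\cdot2/(4M)=1/2$. So, except with probability $2^{-\ell}$, some trial of this option equals $S|_A$ for an atom $A$. Lemma \ref{lem:window} gives $|\sigma_A(S)|\le W\le\Lambda n/\gamma(H)$, so this trial is not discarded. It wins because $S|_A$ is the unique cheapest assignment of its weight.

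\textbf{Part 2.} We prove (I3). Different options of one child give different assignments, so they cannot win the same slot. In one atom, the trials of a child have at most $2n$ distinct weights. Hence $|E(H')|\le\ell\cdot4M\cdot2n$ and $\gamma'(H')\le16\ell^6$.

Two children that win the same slot differ in at most two coordinates of its atom. The children were fixed before the partitions were drawn. By a Chernoff bound, any two children at distance more than $8M\ell$ differ in at least three coordinates of every atom, except with negligible probability. So every scanned child is within distance $8M\ell=16(M/2)\ell$ of a representative of at least the same load.

Let $1/\sqrt n\le g\le16\ell^6$. A representative of load at least $g$ wins at least $g\rho n/2$ slots. Its parent has load at least $g/4$, so the weights of these slots have absolute value at most $4\Lambda n/g$. There are $O(\ell M\Lambda n/g)$ such slots, and no two representatives share one. Hence there are $O(\Lambda\ell^6/g^2)$ representatives of load at least $g$. Summing over the $O(\log n)$ powers of two $g$ in this range, the squared loads of all representatives add up to $O(\Lambda\ell^7)\le\Lambda\ell^8$.

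\textbf{Part 3.} We prove (I4). By the two facts above, the next value of $W$ is at least $W/4$. Summing Lemma \ref{lem:window} over the $\ell^8$ atoms of $R$ gives $|\sigma_R(S)|\le\eps t+4W/\ell^2\le W/8$.
\end{proof}

\subsection{The Last Stage and the Running Time}
\begin{proof}[Proof of Theorem \ref{thm:single}]
\textbf{Part 1.} In the last stage, $\rho=\ell^4$, $M=\ell^9$ and $\eps=1/\ell$. We run $\textsc{Search}$ on the set of all atoms and return the state of weight $t$, if there is one. Conditions (G2), (G3) and (G4) hold automatically, because $\ell^{10}\ge M$, $\ell^2\eps\ge1$ and $\kappa>2n$. Condition (G1) fails with probability at most $\binom\rho2\cdot2/M\le1/\ell$. There are at most $\ell$ stages. By Lemmas \ref{lem:search}, \ref{lem:halve} and \ref{lem:filter}, the algorithm returns $S$ with probability $1-O(1/\ell)$.

\textbf{Part 2.} We bound the expected time of a stage while the invariants hold. Centers are stored in a tree, each as its list of changes from its parent. By \eqref{eq:children}, a stage adds $\Ot(\kappa\sqrt n\,M)=\Ot(n^{1.5})$ changes to this tree. The values of $M$ decrease geometrically, so every center has $\Ot(n)$ nonzero entries. By (I3) there are $\Ot(n)$ representatives. Thus we can write down $V$ and draw a balanced partition in expected time $\Ot(n^2)$. By \eqref{eq:children} and \eqref{eq:inherit}, the option sets have total size $\Ot(\kappa\rho n)=\Ot(n^2)$.

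To test trials for equality, we give each option a fresh random $\ell$-bit integer and compare the sums of these integers. The probability of an error is negligible.

For each partition we traverse the tree in depth-first order. We maintain the current assignment in an array. We also maintain its weight, cost and random sum on $P$, and on $A$ and $A\setminus P$ for every atom $A$. At each current center or child, we record these $O(M)$ values, sort its options by atom, and record its entry in the coordinate of each option. This takes time $\Ot(n^2)$. Afterwards every extension and every trial is evaluated in time $\Ot(1)$.

The initial states of $\textsc{Search}$ are computed and pruned once per stage. All calls together process at most $2M$ atoms, so by Lemma \ref{lem:load} they form $\Ot(M\kappa n)=\Ot(n^2)$ extensions. There are also $\Ot(n^2)$ trials. Pruning, matching keys and grouping slots are done by sorting. Hence a stage, and therefore the whole run, takes expected time $\Ot(n^2)$.

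\textbf{Part 3.} We stop a run once it exceeds ten times this bound, and we make one run for each of the $O(\log n)$ possible values of $\mu$. Every run returns either nothing or an assignment of weight $t$. If the instance is feasible, then the normalization and the run with the correct $\mu$ both succeed with probability at least $1/2$. We repeat everything $O(\log(N+n))$ times and return the assignment of least original cost, or $\infty$ if none was found. The total time is $\Ot(N+n^2)$.
\end{proof}

\section{Connection with Knapsack-Type Problems}
\begin{proof}[Proof of Corollary \ref{cor:knap}]
We use the reduction of \cite[Theorem 4.21]{zho26a}. Each group gives a sequence whose entry at index $x$ is the negative of the largest profit of an item of weight $x$, or $\infty$ if there is no such item. For $1\le j\le m+\lceil\log w\rceil$, add a sequence whose only finite entries are zeros at the indices $0$ and $\min(2^{j-1},w)$. The added sequences realize every weight in $[0,mw]$ at cost zero. So for $0\le t\le mw$, the $t$-th entry of the convolution is the negative of the optimum for capacity $t$. Larger capacities have the same optimum as $mw$.

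The instance has $O(m+\log w)$ sequences of length at most $w$, with $O(N+\log w)$ finite entries. The three bounds follow from Theorems \ref{thm:single}, \ref{thm:all} and \ref{thm:sub}.
\end{proof}
The same proof covers $0$-$1$ Knapsack, where each item forms a group together with an empty choice of weight and profit zero.

\section*{Open Problems}
\begin{itemize}
\item Can a single entry be computed in time $\Ot(N+n^{2-\delta})$ for some $\delta>0$, as is now possible for $0$-$1$ Knapsack \cite{zho26b}? Our analysis allows $\Ot(n^2)$ work at every scale of the load, and the convolutions that arise at small loads are sparse.
\item Can the bound of Theorem \ref{thm:sub} be improved to $\Ot(kn^\alpha)$?
\item Does the second bound of Theorem \ref{thm:all} hold when only $b$ and the product $a^{(1)}\otimes\cdots\otimes a^{(k)}$ are given, without its factors?
\end{itemize}

\begin{thebibliography}{99}
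\bibitem{av26} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{als21} R. Alweiss, Y. P. Liu, and M. Sawhney. Discrepancy minimization via a self-balancing walk. In \textit{STOC}, 2021.
\bibitem{at19} K. Axiotis and C. Tzamos. Capacitated dynamic programming: Faster knapsack and graph algorithms. In \textit{ICALP}, 2019.
\bibitem{bri17} K. Bringmann. A near-linear pseudopolynomial time algorithm for subset sum. In \textit{SODA}, 2017.
\bibitem{bri24} K. Bringmann. Knapsack with small items in near-quadratic time. In \textit{STOC}, 2024.
\bibitem{cmww19} M. Cygan, M. Mucha, K. W\k{e}grzycki, and M. W{\l}odarczyk. On problems equivalent to $(\min,+)$-convolution. \textit{ACM Trans. Algorithms}, 15(1), 2019.
\bibitem{gmr10} K. Gyarmati, M. Matolcsi, and I. Z. Ruzsa. A superadditivity and submultiplicativity property for cardinalities of sumsets. \textit{Combinatorica}, 30(2), 2010.
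\bibitem{hx24} Q. He and Z. Xu. Simple and faster algorithms for knapsack. In \textit{SOSA}, 2024.
\bibitem{ijkw10} R. Impagliazzo, R. Jaiswal, V. Kabanets, and A. Wigderson. Uniform direct product theorems: Simplified, optimized, and derandomized. \textit{SIAM J. Comput.}, 39(4), 2010.
\bibitem{jin24} C. Jin. 0-1 Knapsack in nearly quadratic time. In \textit{STOC}, 2024.
\bibitem{kem56} J. H. B. Kemperman. On complexes in a semigroup. \textit{Indag. Math.}, 18:247--254, 1956.
\bibitem{kps17} M. K\"unnemann, R. Paturi, and S. Schneider. On the fine-grained complexity of one-dimensional dynamic programming. In \textit{ICALP}, 2017.
\bibitem{mvv87} K. Mulmuley, U. V. Vazirani, and V. V. Vazirani. Matching is as easy as matrix inversion. \textit{Combinatorica}, 7(1), 1987.
\bibitem{paw26} J. Pawlewicz. Multiple-Choice Knapsack with small items. arXiv:2611.15780, 2026.
\bibitem{sch55} P. Scherk. Distinct elements in a set of sums. \textit{Amer. Math. Monthly}, 62:46, 1955.
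\bibitem{vau26} T. Vaughn. Simpler algorithms for Knapsack, Subset Sum, and min-plus convolution. arXiv:2609.37449, 2026.
\bibitem{zho26a} H. Zhou. On the structure of $(\min,+)$ convolution. arXiv:2608.13310, 2026.
\bibitem{zho26b} H. Zhou. Bounded Knapsack in truly subquadratic time. arXiv:2611.15792, 2026.
\end{thebibliography}

\end{document}
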